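\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}
\hypersetup{linkcolor=black, citecolor=black}
\numberwithin{equation}{section}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CL}{{\mathcal L}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Fast Polynomial Transforms in Several Variables]{Fast Polynomial Transforms: Holonomic Kernels and Orthogonal Polynomials in Several Variables}
\author{Claude}
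\date{Autonomous unpublished manuscript}


\begin{abstract}
We first prove that the $N\times N$ matrix of any holonomic or $q$-holonomic sequence, in any fixed number of variables, can be applied to a vector in $O(N\log^2N)$ arithmetic operations, after a polynomial-time precomputation. We then obtain the same bound, in both directions, for expansions in the Macdonald, Koornwinder and Heckman--Opdam polynomials of every root system. Both results follow from one criterion, which extends the fast polynomial transform of Driscoll, Healy and Rockmore to several variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1965, J. Cooley and J. Tukey (\cite{CT65}) showed that, for $n$ a power of two, the sums
\[
\sum_{a=0}^{n-1}c_a\exp(2\pi i ab/n),\qquad 0\le b<n,
\]
can all be computed in $O(n\log n)$ operations. J. Driscoll and D. Healy found an analogue for Legendre functions in \cite{DH94}, and together with D. Rockmore they extended it to all families of orthogonal polynomials in one variable, see \cite{DHR97} and also \cite{PST98, BSS10}. In one of its forms, their theorem says that the coefficients of $\sum_{a<n}c_aP_a(y)$ can be found from the $c_a$ in $O(n\log^2n)$ operations. It rests on the three-term recurrence, which expresses each of $\ell$ consecutive polynomials through the first two, with coefficients of degree less than $\ell$. C. De Sa, A. Gu, R. Puttagunta, C. R\'e and A. Rudra (\cite{DGP+18}) developed this property into the notion of recurrence width. They also formulated the problem that guides much of the subject: to find the most general class of matrices that can be applied and inverted in nearly linear time, and whose structure can be recovered efficiently from the entries.

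A second line of work starts from the generating series $\sum K(a,b)x^ay^b$ of the matrix. A. Bostan, B. Salvy and \'E. Schost (\cite{BSS08}) gave quasi-linear algorithms for series of the shape $u(x)v(y)f(g(x)h(y))$, with $g$ and $h$ in a special class. The composition algorithm of Y. Kinoshita and B. Li (\cite{KL24}) now allows arbitrary $g$ and $h$, but the shape is still required. The usual framework for exact computation with special functions is of a different kind. It is the class of holonomic sequences of D. Zeilberger (\cite{Zei90}), which contains the coefficients of all rational, algebraic and D-finite series, and the multiple sums of proper hypergeometric terms. To our knowledge, it has remained open whether every holonomic matrix can be applied in quasi-linear time, even when $a$ and $b$ are single indices.

Much less is known in several variables. Tensor products of one-variable families can be treated one coordinate at a time; for numerical methods we refer to \cite{BPY19}. Chebyshev polynomials of root systems are essentially orbit sums of exponentials, and have fast transforms for that reason, see \cite{Sei19}. The orthogonal polynomials of G. Heckman and E. Opdam (\cite{HS94}), I. G. Macdonald (\cite{Mac00}) and T. Koornwinder (\cite{Koo92}), which include the zonal spherical functions of compact symmetric spaces, are in general of neither type. The general methods that we know of construct these polynomials one at a time or work with the full triangular transition matrix, as in \cite{DLM04, DES07}, and a transform of length $N$ by that matrix takes on the order of $N^2$ operations. We know of no earlier quasi-linear transform for general root systems and parameters, even with unlimited precomputation.

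In this paper, we solve both problems. Let $K$ be a holonomic or $q$-holonomic sequence on $\BZ^d\times\BZ^d$, and put $N=n^d$. Theorem \ref{thm_hol} states that the $N$ sums
\[
\sum_{a\in\{0,\dots,n-1\}^d}K(a,b)\,c_a,\qquad b\in\{0,\dots,n-1\}^d,
\]
can be computed from the $c_a$ in $O(N\log^2N)$ operations. If $a$ and $b$ have different numbers of coordinates, the cost is linear in the size of the input and output. Theorem \ref{thm_root} gives the bound $O(N\log^2N)$ for passing, in either direction, between the two sides of
\[
\sum_{\lambda}c_\lambda P_\lambda=\sum_{\lambda}c'_\lambda m_\lambda .
\]
Here $\lambda$ runs over the $N$ dominant weights of height at most $n$ of a fixed root system, the $m_\lambda$ are the orbit sums, and the $P_\lambda$ are Macdonald, Koornwinder or Heckman--Opdam polynomials. The implied constant does not depend on the parameters of the family.

Both statements come from Theorem \ref{thm_main}, whose hypothesis is only a dimension count. Take polynomials $P_a$ in $d$ variables, indexed by $a\in\{0,\dots,n-1\}^d$. Suppose that for every dyadic box $Q$ of side $\ell$,
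\begin{equation}\label{eq_intro}
\dim\Span\{y^\beta P_a : a\in Q,\ 0\le\beta_1,\dots,\beta_d<\ell\}=O(\ell^d).
\end{equation}
We prove that the relations of degree less than $\ell$ among these $P_a$ span, over the field $k(y)$ of rational functions, the kernel of a polynomial matrix $\pi_Q$ with $r_Q=O(1)$ rows and of degree $O(\ell)$. A relation on a small box is also a relation on a larger one, so for $Q'\subset Q$ there is a commutative diagram
\[
\xymatrix@C=4pc{
k(y)^{Q'}\ar@{^{(}->}[r]\ar[d]_{\pi_{Q'}} & k(y)^{Q}\ar[d]^{\pi_Q}\\
k(y)^{r_{Q'}}\ar[r]^{A_{Q,Q'}} & k(y)^{r_Q}.
}
\]
The transform then splits into $\log n$ layers. Each layer consists of one-dimensional Fourier transforms and of pointwise multiplications by the small matrices $A_{Q,Q'}$.

No recurrence is ever solved in this argument. This matters because in several variables a box has about $\ell^{d-1}$ boundary points, and because the coefficients by which one would have to divide may vanish. Condition \eqref{eq_intro} is insensitive to both difficulties. For holonomic kernels it follows from the growth condition of I. N. Bernstein, and for orthogonal polynomials it follows from the boundedness of the shifts in the Pieri rule.

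Several ingredients are classical. The dyadic scheme is that of \cite{DH94, DHR97, PST98}, and the butterfly algorithms for oscillatory integrals, such as \cite{CDY09}, are approximate relatives of it. Lemma \ref{lem_line} is the theory of minimal bases, for which we refer to G. D. Forney \cite{For75}. The passage from several variables to one is in the spirit of the hyperplane restriction theorem of M. Green (\cite{Gre89}). The inversion of an orthogonal transform through the moment matrix is taken from \cite{BSS10}.

Let us also say what is not proved here. We count exact arithmetic operations in a fixed number of variables, and make no claim about bit complexity or numerical stability. The precomputation, which depends on the matrix but not on the input vector, takes polynomial time, whereas for orthogonal polynomials in one variable it can be done in quasi-linear time. Finally, we invert the transform for orthogonal families, but not for general holonomic kernels.

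\subsection{Organization of the Paper}
Section \ref{sec_local} deals with the relations on a single box and constructs the matrix $\pi_Q$. In Section \ref{sec_global} the boxes are assembled into a circuit, which proves the general criterion. We verify the criterion for holonomic kernels in Section \ref{sec_hol}, and for orthogonal polynomials in Section \ref{sec_orth}, where the inverse transform is also treated.

\subsection{Notations and Conventions}

\begin{itemize}
\item The field $k$ contains a primitive $2^j$-th root of unity for every $j$, so it is infinite. The main example is $k=\BC$; for other fields see Remark \ref{rmk_fields}. The group of $m$-th roots of unity is $\mu_m$.
\item We write $\BN=\{0,1,2,\dots\}$ and $[n]=\{0,\dots,n-1\}$. Logarithms are to base $2$. The integers $d,e\ge1$ are fixed, and all implied constants may depend on them.
\item We put $k[y]=k[y_1,\dots,y_e]$, with fraction field $k(y)$. The space $S_m\subset k[y]$ consists of the polynomials of degree less than $m$ in each variable, so $\dim_kS_m=m^e$. The degree of a vector of polynomials is the largest degree of its entries.
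\item A \emph{linear circuit} is a sequence of gates, each of which computes $\alpha u+\beta v$, where $\alpha,\beta\in k$ are constants and $u,v$ are inputs or results of earlier gates. Its \emph{size} is the number of gates. By \emph{polynomial time} we mean $n^{O(1)}$ operations and zero tests in $k$, the roots of unity being given.
\item We use two standard facts, see \cite{BCS97}. First, for $m$ a power of two and $\gamma\in(k^\times)^e$, evaluation of elements of $S_m$ on the grid $\gamma\mu_m^e$ and interpolation from this grid have circuits of size $O(m^e\log 2m)$. Second, a circuit of size $s$ for a $p\times q$ matrix can be turned, in linear time, into a circuit of size $O(s+p+q)$ for its transpose. This is the \emph{transposition principle}.
\end{itemize}

\section{Local Theory}\label{sec_local}

\subsection{Spaces of Relations}
Throughout this section, $Q$ is a finite set and $m\ge1$ is an integer.

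\begin{dfn}\label{dfn_rel}
For a family $(P_a)_{a\in Q}$ in $k[y]$, we put
\[
R_m(Q):=\Big\{\rho\in S_m^Q:\sum_{a\in Q}\rho_aP_a=0\Big\},\qquad h_m(Q):=\dim_k\sum_{a\in Q}S_mP_a .
\]
\end{dfn}

Thus $h_m(Q)$ is the codimension of $R_m(Q)$ in $S_m^Q$. Our aim is to show that a subspace of small codimension in $S_m^Q$ spans, over $k(y)$, a subspace cut out by few equations of low degree.

\begin{rmk}
The restriction on the degree is essential. The space of all relations over $k(y)$ is cut out by the single equation $\sum\rho_aP_a=0$, but the degree of this equation may be far larger than $m$. By keeping only the relations in $S_m^Q$, we accept more equations in exchange for a smaller degree.
\end{rmk}

\subsection{Relations in One Variable}
Let $k[t]_{<m}$ be the space of polynomials in $t$ of degree less than $m$.

\begin{lem}\label{lem_line}
Let $U\subset k[t]_{<m}^Q$ be a $k$-subspace of codimension $h$. Let $E\subset k(t)^Q$ be its span over $k(t)$, and let $s=\dim_{k(t)}E$. Then $E$ has a basis $v_1,\dots,v_s\in k[t]^Q$ with
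\[
m(|Q|-s)+\sum_{j=1}^s\deg v_j\le h .
\]
\end{lem}

\begin{proof}
The $k[t]$-module $E\cap k[t]^Q$ is free of rank $s$. Choose a basis $v_1,\dots,v_s$ of this module for which the sum of the degrees $\delta_j=\deg v_j$ is minimal, and let $\bar v_j\in k^Q$ be the coefficient of $t^{\delta_j}$ in $v_j$.

The vectors $\bar v_j$ are linearly independent over $k$. Indeed, suppose that $\sum\alpha_j\bar v_j=0$ is a non-trivial relation, and choose $i$ with $\alpha_i\ne0$ and $\delta_i$ as large as possible. Replacing $v_i$ by $\sum_j\alpha_jt^{\delta_i-\delta_j}v_j$ gives a basis with a smaller sum of degrees, a contradiction.

It follows that $\deg\sum_jf_jv_j=\max_j(\deg f_j+\delta_j)$ for all $f_j\in k[t]$. Hence
\[
U\subset\Big\{\sum_jf_jv_j: f_j\in k[t],\ \deg f_j<m-\delta_j\Big\}.
\]
Since $U$ spans $E$, this forces $\delta_j<m$ for every $j$. Comparing dimensions, we get $m|Q|-h=\dim_kU\le\sum_j(m-\delta_j)$, which is the assertion.
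\end{proof}

\subsection{Relations in Several Variables}

\begin{prp}\label{prp_key}
Let $R\subset S_m^Q$ be a $k$-subspace of codimension $h$. Let $E\subset k(y)^Q$ be its span over $k(y)$, and let $r$ be the codimension of $E$. Then
\[
r\le h/m^{e},
\]
and there is a surjective $k(y)$-linear map $\pi:k(y)^Q\to k(y)^r$ with kernel $E$ whose matrix entries are polynomials of degree at most $h/m^{e-1}-mr$ in each variable.
\end{prp}

\begin{proof}
Put $s=|Q|-r$. If $s=0$, then $h=m^er$ and we take for $\pi$ the identity. Assume that $s\ge1$, and choose a basis $\rho_1,\dots,\rho_s\in R$ of $E$. Write
\[
\rho_1\wedge\dots\wedge\rho_s=g\cdot p,\qquad p=(p_I)_{I\subset Q,\ |I|=s},
\]
where $0\ne g\in k[y]$ and the polynomials $p_I\in k[y]$ have no common factor. Let $\delta$ be the degree of $p$ in the variable $y_1$. We claim that
\begin{equation}\label{eq_claim}
mr+\delta\le h/m^{e-1}.
\end{equation}

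Write $y=(t,y')$ with $t=y_1$. By Gauss's lemma the $p_I$ have no common factor in $k(y')[t]$. So there are $u_I\in k[y]$ such that $g_1:=\sum_Iu_Ip_I$ is a non-zero element of $k[y']$. Let $g_2\in k[y']$ be a non-zero coefficient of $t^\delta$ in one of the $p_I$, and let $g_3\in k[y']$ be a non-zero coefficient of $g$ as a polynomial in $t$. As $k$ is infinite, there is a set
\[
Z=Z_2\times\dots\times Z_e\subset k^{e-1},\qquad |Z_i|=m,
\]
on which $g_1g_2g_3$ has no zero: a generic translate of any such product set will do. When $e=1$, the set $Z$ is a point.

For $\eta\in Z$, let $R_\eta=\{\rho(t,\eta):\rho\in R\}\subset k[t]_{<m}^Q$. By Lagrange interpolation, specialization at the points of $Z$ is an isomorphism
\[
S_m^Q\longrightarrow\bigoplus_{\eta\in Z}k[t]_{<m}^Q .
\]
It maps $R$ into $\bigoplus_\eta R_\eta$, so $\sum_\eta\codim R_\eta\le h$. We may therefore fix $\eta\in Z$ with $\codim R_\eta\le h/m^{e-1}$.

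By the choice of $Z$, the entries of $p(t,\eta)$ have no common factor in $k[t]$, their largest degree is $\delta$, and
\[
\rho_1(t,\eta)\wedge\dots\wedge\rho_s(t,\eta)=g(t,\eta)\,p(t,\eta)\ne0 .
\]
The exterior product of any $s+1$ elements of $R$ is zero, and remains zero after specialization. So the span of $R_\eta$ over $k(t)$ has dimension $s$, and its $s$-th exterior power is spanned by $p(t,\eta)$. Let $v_1,\dots,v_s$ be the basis given by Lemma \ref{lem_line} for $U=R_\eta$. Then $v_1\wedge\dots\wedge v_s=f\cdot p(t,\eta)$ with $f\in k(t)^\times$, and $f$ is a polynomial because the entries of $p(t,\eta)$ are coprime. Hence
\[
\delta\le\sum_j\deg v_j\le\codim R_\eta-mr,
\]
which proves \eqref{eq_claim}. The same argument applies to each variable $y_i$. Since $\delta\ge0$, we also obtain $r\le h/m^e$.

It remains to construct $\pi$. Choose $I$ with $p_I\neq0$, and put $J=Q\setminus I$, so that $|J|=r$. For $v\in k(y)^Q$ and $j\in J$, let $\pi(v)_j$ be the coordinate of $p\wedge v$ indexed by $I\cup\{j\}$. Every entry of $\pi$ is zero or, up to sign, an entry of $p$, so the degree bound holds. The map $\pi$ vanishes on $E$. Its columns indexed by $J$ form a diagonal matrix with entries $\pm p_I$. Thus $\pi$ has rank $r$, and its kernel is exactly $E$.
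\end{proof}

\section{Global Theory}\label{sec_global}

\subsection{Width and the Fast Transform}
Let $n$ be a power of two. A \emph{dyadic box of side} $\ell$, where $\ell\in\{1,2,4,\dots,n\}$, is a subset of $[n]^d$ of the form $\ell z+[\ell]^d$ with $z\in\BN^d$. If $\ell>1$, it is the disjoint union of $2^d$ dyadic boxes of side $\ell/2$, called its \emph{children}.

\begin{dfn}\label{dfn_width}
Let $w\ge1$. A family $(P_a)_{a\in[n]^d}$ in $S_n$ has width at most $w$ if
\[
h_\ell(Q)\le w\ell^e
\]
for every $\ell$ and every dyadic box $Q$ of side $\ell$.
\end{dfn}

\begin{rmk}
A single non-zero $P_a$ with $a\in Q$ already gives $h_\ell(Q)\ge\ell^e$, so bounded width means that $h_\ell(Q)$ is as small as possible up to a constant factor. For $d=e=1$, a matrix has recurrence width $t$, in the basic sense of \cite{DGP+18}, if $P_a=\sum_{j=1}^tg_{a,j}P_{a-j}$ for $a\ge t$, with $\deg g_{a,j}\le j$. On an interval of length $\ell$, every $P_a$ is then a combination of the first $t$ with coefficients in $S_\ell$. Hence such a family has width at most $2t$.
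\end{rmk}

We can now state the general criterion.

\begin{thm}\label{thm_main}
Let $n\ge2$ be a power of two, and let $(P_a)_{a\in[n]^d}$ be a family in $S_n$ of width at most $w$. Then the map that sends $c\in k^{[n]^d}$ to the coefficient vector of $\sum_ac_aP_a$ has a linear circuit of size
\[
O\Big(w^{e+2}\,n^d\sum_{\ell=1,2,4,\dots,n}\ell^{\,e-d}\log2\ell\Big).
\]
This is $O(w^{d+2}n^d\log^2n)$ if $d=e$, and $O(w^{e+2}n^d)$ if $d>e$. Such a circuit can be constructed in polynomial time from the coefficients of the $P_a$.
\end{thm}

\subsection{The Size of the Circuit}\label{ssec_size}

\begin{proof}[Proof of the size bound in Theorem \ref{thm_main}]
At the cost of doubling $w$, we may assume that $w$ is a power of two. For a dyadic box $Q$ of side $\ell$, let $E_Q\subset k(y)^Q$ be the span of $R_\ell(Q)$. Proposition \ref{prp_key}, with $m=\ell$ and $h\le w\ell^e$, gives a surjection
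\[
\pi_Q:k(y)^Q\longrightarrow k(y)^{r_Q},\qquad \ker\pi_Q=E_Q,\qquad r_Q\le w .
\]
If $r_Q\ge1$, its entries have degree at most $w\ell-\ell r_Q<w\ell$ in each variable, and if $r_Q=0$ it has no entries. So for an input $c$, whose coordinates lie in $k$, we have
\begin{equation}\label{eq_g}
g_Q:=\pi_Q(c|_Q)\in S_{w\ell}^{\,r_Q}.
\end{equation}
The circuit computes the coefficients of all the $g_Q$, starting from the smallest boxes.

Let $Q'$ be a child of $Q$. Extension by zero maps $R_{\ell/2}(Q')$ into $R_\ell(Q)$, and hence $E_{Q'}$ into $E_Q$. Therefore the restriction of $\pi_Q$ to $k(y)^{Q'}$ equals $A_{Q,Q'}\pi_{Q'}$ for a unique $r_Q\times r_{Q'}$ matrix $A_{Q,Q'}$ over $k(y)$. It follows that
\begin{equation}\label{eq_rec}
g_Q=\sum_{Q'\text{ child of }Q}A_{Q,Q'}\,g_{Q'} .
\end{equation}
For the full box $Q_0=[n]^d$, the linear form $v\mapsto\sum_av_aP_a$ on $k(y)^{Q_0}$ vanishes on $E_{Q_0}$. So there is a row vector $B$ over $k(y)$ such that
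\begin{equation}\label{eq_top}
\sum_ac_aP_a=B\,g_{Q_0}.
\end{equation}

The matrices $A_{Q,Q'}$ and $B$ do not depend on $c$. Let $\Delta\in k[y]$ be a common denominator of all their entries. Choose $\gamma\in k^e$ at which the non-zero polynomial
\begin{equation}\label{eq_avoid}
y_1\cdots y_e\prod_{\zeta\in\mu_{wn}^e}\Delta(\zeta_1y_1,\dots,\zeta_ey_e)
\end{equation}
does not vanish. Then all these matrices are regular on every grid $\Gamma_\ell:=\gamma\mu_{w\ell}^e$, where $\ell=1,2,4,\dots,n$. Their values on the grids will be constants of the circuit.

For a box $Q=\{a\}$, the vector $g_Q$ is $c_a$ times a fixed vector, and costs at most $w^{e+1}$ gates. For a box $Q$ of side $\ell>1$ we proceed in three steps.
\begin{enumerate}
\item Evaluate the components of $g_{Q'}\in S_{w\ell/2}^{\,r_{Q'}}$ on $\Gamma_\ell$, for all children $Q'$. There are at most $2^dw$ such polynomials.
\item At each of the $(w\ell)^e$ points of $\Gamma_\ell$, compute the value of $g_Q$ from \eqref{eq_rec}. This takes $O(w^2)$ gates per point.
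\item Recover the coefficients of $g_Q$ by interpolation. This is correct by \eqref{eq_g}, although the single terms in \eqref{eq_rec} are written with rational functions.
\end{enumerate}
The number of gates used for $Q$ is
\[
O\big(w(w\ell)^e\log(2w\ell)+w^2(w\ell)^e\big)=O\big(w^{e+2}\ell^e\log2\ell\big).
\]
Since $\sum_ac_aP_a\in S_n\subset S_{wn}$, the same three steps, applied to \eqref{eq_top} on the grid $\Gamma_n$, produce the output with $O(w^{e+2}n^e\log2n)$ further gates. There are $(n/\ell)^d$ dyadic boxes of side $\ell$, and summing over $\ell$ gives the stated size.
\end{proof}

\subsection{The Construction of the Circuit}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm_main}]
Bases of the spaces $R_\ell(Q)$ are found by linear algebra over $k$. This gives the numbers $h_\ell(Q)$, and with them the least power of two $w$ that bounds the width. Since $S_\ell P_a\subset S_{2n}$, we have $w\le(2n)^e$.

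Because $e$ is fixed, we can compute in polynomial time with matrices over $k[y]$ whose sizes and degrees are $n^{O(1)}$. Take a product grid whose side exceeds the degrees of all minors. The rank over $k(y)$ is then the largest rank at a point of the grid, and any given minor is obtained by evaluation and interpolation.

The row vectors $\varphi\in S_{w\ell}^Q$ with $\sum_a\varphi_a\rho_a=0$ for all $\rho\in R_\ell(Q)$ form the solution space of a linear system over $k$. By Proposition \ref{prp_key}, they span the annihilator of $E_Q$ over $k(y)$. From a $k$-basis of the solution space we extract a maximal subset that is independent over $k(y)$, and take its elements as the rows of $\pi_Q$. This matrix is surjective, has kernel $E_Q$ and has entries in $S_{w\ell}$, which is all that Section \ref{ssec_size} uses.

The matrices $A_{Q,Q'}$ and $B$ are given by Cramer's rule, applied to a non-zero maximal minor of $\pi_{Q'}$ and of $\pi_{Q_0}$, and we take for $\Delta$ the product of these minors. The polynomial \eqref{eq_avoid} then has degree $n^{O(1)}$, so $\gamma$ is found by trying the points of a product grid whose side exceeds this degree.
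\end{proof}

\begin{rmk}\label{rmk_fields}
The roots of unity were used only for fast evaluation and interpolation. Over an arbitrary infinite field, such as $\BQ$, one may replace $\mu_m$ by $\{1,\xi,\dots,\xi^{m-1}\}$, where $\xi$ has multiplicative order greater than $wn$. Evaluation and interpolation on such a set cost $O(m\log m\log\log m)$ operations, by \cite{BS05, CK91}. The size bounds of this paper therefore hold over every infinite field, with $\log^2n$ replaced by $\log^2n\log\log n$ for large $n$.
\end{rmk}

\section{Holonomic Kernels}\label{sec_hol}

We show here that the matrices of a holonomic sequence have bounded width.

\subsection{Holonomic Sequences}
Fix injective maps $u_1,\dots,u_D:\BZ\to k$. For $K:\BZ^D\to k$ and $\ell\ge1$, let $\CF_\ell(K)$ be the $k$-span of the functions
\[
z\longmapsto u_1(z_1)^{\alpha_1}\cdots u_D(z_D)^{\alpha_D}K(z+\nu),\qquad 0\le\alpha_i\le\ell,\quad|\nu_i|\le\ell .
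\]

\begin{dfn}\label{dfn_hol}
The sequence $K$ is holonomic with constant $C\ge1$, with respect to $u_1,\dots,u_D$, if $\dim_k\CF_\ell(K)\le C\ell^D$ for all $\ell\ge1$.
\end{dfn}

\begin{rmk}
This is the growth condition of \cite{Ber72}. The choice $u_i(z)=z$, in characteristic zero, covers the holonomic sequences of \cite{Zei90}. The choice $u_i(z)=q^z$, with $q\in k^\times$ not a root of unity, covers the $q$-holonomic sequences, see \cite{GL16}. Proper hypergeometric and $q$-hypergeometric terms and their multiple sums are examples (\cite{WZ92}). The two choices may also be mixed, since we use only the injectivity of the $u_i$.
\end{rmk}

Recall that a power series $F\in k[[x_1,\dots,x_D]]$ is \emph{D-finite} if its partial derivatives of all orders span a finite-dimensional space over $k(x)$. In characteristic zero, algebraic series are D-finite, see \cite{Lip89}. The next lemma is well known, and we include the short proof.

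\begin{lem}\label{lem_dfinite}
Let $k$ have characteristic zero, and let $F=\sum_{z\in\BN^D}K(z)x^z$ be D-finite. Then $K$, extended by zero to $\BZ^D$, is holonomic with respect to $u_i(z)=z$.
\end{lem}

\begin{proof}
We may assume $F\ne0$. Let $F_1=F,F_2,\dots,F_s$ be a basis over $k(x)$ of the span of the derivatives of $F$, taken in the fraction field of $k[[x]]$. Let $V_m$ be the space of sums $\sum_jf_jF_j$ with $f_j\in k[x]$ of total degree at most $m$, and put $\theta_i=x_i\,\partial/\partial x_i$. There are an integer $\delta$ and a non-zero $G\in k[x]$ of degree at most $\delta$ such that $G\theta_iF_j\in V_\delta$ for all $i,j$. By induction, $\theta^\alpha F\in G^{-|\alpha|}V_{\delta|\alpha|}$, where $|\alpha|=\sum\alpha_i$. The generating series of $z^\alpha K(z+\nu)$ is $x^{-\nu}(\theta-\nu)^\alpha F$. Hence the generating series of all elements of $\CF_\ell(K)$ lie in
\[
(x_1\cdots x_D)^{-\ell}\,G^{-D\ell}\,V_{(\delta+2)D\ell},
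\]
a space of dimension $O(\ell^D)$.
\end{proof}

\subsection{Restriction to Slices}
A \emph{slice of codimension $j$} is a subset of $\BZ^D$ obtained by fixing the values of $j$ of the coordinates. The following bound is uniform in these values. In particular it holds on slices where the recurrences of $K$ degenerate.

\begin{lem}\label{lem_slice}
Let $K$ be holonomic with constant $C$, let $L$ be a slice of codimension $j$, and let $\ell\ge1$. The restrictions to $L$ of the translates $K(\,\cdot+\nu)$, with $|\nu_i|\le\ell$ for all $i$, span a space $V$ of dimension at most $2^DC\ell^{D-j}$.
\end{lem}

\begin{proof}
Let $J$ be the set of fixed coordinates. We view $\sigma\in\{0,\dots,\ell\}^J$ as a vector in $\BZ^D$ that vanishes outside $J$, and consider the $(\ell+1)^j$ parallel slices $L+\sigma$. The $u_i$ are injective, so Lagrange interpolation gives a polynomial $\lambda_\sigma$ in the $u_i(z_i)$, $i\in J$, of degree at most $\ell$ in each, that equals $1$ on $L+\sigma$ and $0$ on the other slices. The function
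\[
z\longmapsto\lambda_\sigma(z)K(z+\nu-\sigma)
\]
belongs to $\CF_{2\ell}(K)$. Its value at $z_0+\sigma$, for $z_0\in L$, is $K(z_0+\nu)$, and it vanishes on the other slices. Thus the restriction of $\CF_{2\ell}(K)$ to the union of the slices contains a direct sum of $(\ell+1)^j$ copies of $V$. We conclude that $(\ell+1)^j\dim V\le C(2\ell)^D$.
\end{proof}

From now on $D=d+e$, and we write $K(a,b)$ with $a\in\BZ^d$ and $b\in\BZ^e$.

\begin{prp}\label{prp_holwidth}
Let $K$ be holonomic with constant $C$, and let $n$ be a power of two. The family
\[
P_a=\sum_{b\in[n]^e}K(a,b)\,y^b,\qquad a\in[n]^d,
\]
has width at most $2^{d+e}3^eC$.
\end{prp}

\begin{proof}
Let $Q=a_0+[\ell]^d$ be a dyadic box. The space $\sum_{a\in Q}S_\ell P_a$ is spanned by the polynomials $y^\beta P_{a_0+\alpha}$ with $\alpha\in[\ell]^d$ and $\beta\in[\ell]^e$. These lie in $S_{n+\ell}$, and their coefficients are the functions on $[n+\ell]^e$ given by
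\[
f_{\alpha,\beta}(b)=\begin{cases}K(a_0+\alpha,b-\beta)&\text{if }b-\beta\in[n]^e,\\0&\text{otherwise.}\end{cases}
\]

Call an element of $[n+\ell]$ \emph{interior} if it lies in $\{\ell,\dots,n-1\}$. There are at most $2\ell$ other elements. We cut $[n+\ell]^e$ into pieces by prescribing the set $J$ of those $i$ for which $b_i$ is not interior, together with the values $b_i$ for $i\in J$. For a given $J$ there are at most $(2\ell)^{|J|}$ pieces.

If $b_i$ is interior, then $b_i-\beta_i\in[n]$. So on a fixed piece the condition $b-\beta\in[n]^e$ depends on $\beta$ alone. On that piece, $f_{\alpha,\beta}$ is therefore either zero, or given by the values of the translate $K(\,\cdot+(\alpha,-\beta))$ at the points $(a_0,b)$. These points lie in one slice of codimension $d+|J|$. By Lemma \ref{lem_slice}, the restrictions of all the $f_{\alpha,\beta}$ to the piece span a space of dimension at most $2^{d+e}C\ell^{e-|J|}$. Adding over the pieces, we find
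\[
h_\ell(Q)\le\sum_{J\subset\{1,\dots,e\}}(2\ell)^{|J|}\,2^{d+e}C\ell^{e-|J|}=2^{d+e}3^eC\ell^e .\qedhere
\]
\end{proof}

\subsection{The Fast Holonomic Transform}

\begin{thm}\label{thm_hol}
Let $K:\BZ^d\times\BZ^e\to k$ be holonomic with constant $C$, and let $n\ge2$. The map
\[
(c_a)_{a\in[n]^d}\longmapsto\Big(\sum_{a\in[n]^d}K(a,b)\,c_a\Big)_{b\in[n]^e}
\]
has a linear circuit of size $O(n^d\log^2n)$ if $d=e$, and of size $O(n^{\max(d,e)})$ if $d\ne e$. The implied constants depend only on $d$, $e$ and $C$. The circuit can be constructed in polynomial time from the values of $K$ on $[2n]^{d+e}$.
\end{thm}

\begin{proof}
By padding the input with zeros and discarding outputs, we may replace $n$ by the least power of two that is at least $n$. For $d\ge e$ the result follows from Proposition \ref{prp_holwidth} and Theorem \ref{thm_main}. For $d<e$, we apply the case just proved to the sequence $(b,a)\mapsto K(a,b)$, which is holonomic with the same constant, and use the transposition principle.
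\end{proof}

By Lemma \ref{lem_dfinite}, the theorem applies whenever the generating series of $K$ is rational, algebraic or D-finite. The following example extends to several variables a result of J. van der Hoeven (\cite{vdH02}), whose algorithm for $d=1$ needs no precomputation.

\begin{cor}
Let $k$ have characteristic zero, let $e=d$, and let $g_1,\dots,g_d\in k[[y]]$ be fixed power series that are algebraic over $k(y)$. The substitution
\[
S_n\longrightarrow S_n,\qquad f\longmapsto f(g_1,\dots,g_d)\bmod(y_1^n,\dots,y_d^n),
\]
has a linear circuit of size $O(n^d\log^2n)$.
\end{cor}

\begin{proof}
The entry $K(a,b)$ of this map is the coefficient of $x^ay^b$ in the algebraic series $\prod_{i}(1-x_ig_i(y))^{-1}$. Apply Lemma \ref{lem_dfinite} and Theorem \ref{thm_hol}.
\end{proof}

\section{Orthogonal Polynomials in Several Variables}\label{sec_orth}

We take $e=d$ in this section. The families considered here need not be holonomic.

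\subsection{Banded Bases}

\begin{dfn}\label{dfn_banded}
A basis $(P_a)_{a\in\BN^d}$ of $k[y]$ is $s$-banded if
\[
y_iP_a\in\Span\{P_{a'}:\ |a'_j-a_j|\le s\text{ for all }j\}
\]
for all $i$ and $a$. It is orthogonal if there are a linear form $\CL$ on $k[y]$ and an automorphism $f\mapsto f^*$ of $k[y]$, given by a possibly trivial permutation of the variables, such that $\CL(P_aP_b^*)\ne0$ if and only if $a=b$.
\end{dfn}

No coefficient in the expansion of $y_iP_a$ is required to be non-zero.

\begin{prp}\label{prp_banded}
Let $(P_a)$ be an $s$-banded basis, let $n\ge2$, and let $\Lambda\subset[n]^d$ be a set such that $(P_a)_{a\in\Lambda}$ and $(y^a)_{a\in\Lambda}$ span the same space. Let $T$ be the $\Lambda\times\Lambda$ matrix whose $a$-th column lists the coefficients of $P_a$. Then $T$ has a linear circuit of size $O(n^d\log^2n)$. If the basis is orthogonal, so does $T^{-1}$. The implied constants depend only on $d$ and $s$.
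\end{prp}

\begin{proof}
We may assume that $n$ is a power of two. Put $P'_a=P_a$ for $a\in\Lambda$, and $P'_a=0$ for the other $a\in[n]^d$. All $P'_a$ lie in $S_n$. Let $Q$ be a dyadic box of side $\ell$, and let $a\in Q$ and $\beta\in[\ell]^d$. Since $y^\beta$ is a product of fewer than $d\ell$ variables, $y^\beta P'_a$ is a combination of those $P_{a'}$ for which $a'$ is within distance $ds\ell$ of $Q$ in each coordinate. There are at most $(2ds+1)^d\ell^d$ such indices. So the family $(P'_a)$ has width at most $(2ds+1)^d$, and Theorem \ref{thm_main} gives the circuit for $T$.

Now let the basis be orthogonal. Write $(y^b)^*=y^{b^*}$, and let $G=(\CL(y^{a+b^*}))_{a,b\in\Lambda}$. The matrix $H=T^{\mathrm t}GT$ has entries $\CL(P_aP_b^*)$, so it is diagonal and invertible. Hence
\[
T^{-1}=H^{-1}T^{\mathrm t}G .
\]
The factor $T^{\mathrm t}$ has a circuit of size $O(n^d\log^2n)$ by the transposition principle. Finally, with $\tau=(n-1,\dots,n-1)$, the entry $(Gv)_a$ is the coefficient of $y^{a+\tau}$ in
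\[
\Big(\sum_{z\in[2n]^d}\CL(y^z)\,y^z\Big)\Big(\sum_{b\in\Lambda}v_b\,y^{\tau-b^*}\Big).
\]
This product lies in $S_{4n}$ and its first factor is fixed. So evaluation and interpolation on $\mu_{4n}^d$ give a circuit of size $O(n^d\log n)$ for $G$.
\end{proof}

\subsection{Polynomials Associated with Root Systems}
Let $k=\BC$. Let $\Phi$ be a reduced crystallographic root system of rank $d$, with Weyl group $W$, weight lattice $X$, set of dominant weights $X^+$ and fundamental weights $\omega_1,\dots,\omega_d$. We identify $a\in\BZ^d$ with $\sum a_i\omega_i\in X$, so that $X^+=\BN^d$. We write $\mu\le\lambda$ if $\lambda-\mu$ is a combination of simple roots with non-negative real coefficients; this is implied by the usual dominance relation. The height $\hgt$ is the linear form equal to $1$ on the simple roots. It is positive on each $\omega_i$, so the set
\[
\Lambda_n:=\{\lambda\in X^+:\hgt(\lambda)\le n\}
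\]
lies in a box of side $O(n)$, and its cardinality is of order $n^d$.

Let $z^\lambda$, $\lambda\in X$, be the standard basis of the group algebra $\BC[X]$, and let $*$ be the $\BC$-linear involution $z^\lambda\mapsto z^{-\lambda}$. For $\lambda\in X^+$, put $m_\lambda=\sum_{\nu\in W\lambda}z^\nu$. By \cite[Chapter VI, \S3]{Bou68},
\begin{equation}\label{eq_tri}
m_\lambda m_\mu\in m_{\lambda+\mu}+\Span\{m_\kappa:\kappa<\lambda+\mu\},
\end{equation}
and $\BC[X]^W$ is the polynomial ring in the variables $y_i:=m_{\omega_i}$. We have $y_i^*=y_{i^*}$, where $\omega_{i^*}=-w_0\omega_i$ and $w_0$ is the longest element of $W$.

\begin{dfn}\label{dfn_family}
A triangular orthogonal family is a family $(P_\lambda)_{\lambda\in X^+}$ in $\BC[X]^W$ such that
\begin{enumerate}
\item $P_\lambda\in m_\lambda+\Span\{m_\mu:\mu<\lambda\}$ for all $\lambda$;
\item for some linear form $\CL$ on $\BC[X]^W$, we have $\CL(P_\lambda P_\mu^*)\ne0$ if and only if $\lambda=\mu$.
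\end{enumerate}
\end{dfn}

\begin{rmk}\label{rmk_examples}
The orbit sums $m_\lambda$ form such a family, with $\CL$ the constant term. So do the Macdonald polynomials (\cite[Theorem 4.1]{Mac00}), the Koornwinder polynomials (\cite{Koo92}) and the Heckman--Opdam polynomials (\cite{HS94}), for parameters in the usual ranges of orthogonality. Here $\CL$ is integration over the compact torus against the weight function. The polynomials have real coefficients, so that $P_\mu^*$ is the complex conjugate of $P_\mu$ on the torus. Families of type $BC_d$ are obtained with $\Phi=C_d$. Special cases are the Weyl characters, the Hall--Littlewood polynomials, the Jack polynomials of type $A_d$ and, up to normalization, the zonal spherical functions of simply connected compact symmetric spaces.
\end{rmk}

The proof of the next lemma is the usual derivation of the three-term recurrence, with the degree replaced by the dominance order.

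\begin{lem}\label{lem_pieri}
Every triangular orthogonal family is an orthogonal $s$-banded basis of $\BC[y]$, where $s$ depends only on $\Phi$.
\end{lem}

\begin{proof}
Only finitely many dominant weights lie below a given one. So condition (1) shows that the $P_\lambda$ form a basis, and that the $P_\mu$ with $\mu\le\kappa$ span the same space as the $m_\mu$ with $\mu\le\kappa$. The basis is orthogonal by condition (2).

Suppose that $P_\mu$ occurs in the expansion of $y_iP_\lambda$. By \eqref{eq_tri}, we have $\mu\le\lambda+\omega_i$. By orthogonality,
\[
0\ne\CL(y_iP_\lambda P_\mu^*)=\CL\big(P_\lambda\,(y_{i^*}P_\mu)^*\big).
\]
So $P_\lambda$ occurs in the expansion of $y_{i^*}P_\mu$, and therefore $\lambda\le\mu+\omega_{i^*}$. Thus $-\omega_{i^*}\le\mu-\lambda\le\omega_i$. This confines $\mu-\lambda$ to a bounded set that depends only on $\Phi$.
\end{proof}

\begin{thm}\label{thm_root}
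Let $(P_\lambda)$ and $(P'_\lambda)$ be triangular orthogonal families for $\Phi$, and let $n\ge2$. The map $(c_\lambda)\mapsto(c'_\lambda)$ defined by
\[
\sum_{\lambda\in\Lambda_n}c_\lambda P_\lambda=\sum_{\lambda\in\Lambda_n}c'_\lambda P'_\lambda
\]
has a linear circuit of size $O(n^d\log^2n)$, with an implied constant that depends only on $\Phi$. In particular, this bound holds for the conversion between the orbit sums and any family in Remark \ref{rmk_examples}, in both directions.
\end{thm}

\begin{proof}
If $\lambda\in\Lambda_n$ and $\mu\le\lambda$ is dominant, then $\mu\in\Lambda_n$. By \eqref{eq_tri}, the monomial $y^\lambda$ lies in $m_\lambda+\Span\{m_\mu:\mu<\lambda\}$. Hence the families $(y^\lambda)$, $(P_\lambda)$ and $(P'_\lambda)$, indexed by $\Lambda_n$, span the same space. Let $T$ and $T'$ be the matrices of the last two in terms of the first. The map in the theorem is $(T')^{-1}T$, and both factors have circuits of size $O(n^d\log^2n)$ by Lemma \ref{lem_pieri} and Proposition \ref{prp_banded}.
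\end{proof}

By Theorem \ref{thm_main} and the proof of Proposition \ref{prp_banded}, this circuit can be constructed in polynomial time from the coefficients of the polynomials and the moments of the linear forms. We close with the consequences for sampling and multiplication. Let $M$ be the least power of two such that all coordinates of all weights in $W\Lambda_{2n}$ are smaller than $M/2$ in absolute value. Then $M=O(n)$. We regard elements of $\BC[X]$ as Laurent polynomials on $(\BC^\times)^d$.

\begin{cor}
Let $(P_\lambda)$ be a triangular orthogonal family, and let $V_n$ be the span of the $P_\lambda$ with $\lambda\in\Lambda_n$. After precomputation, each of the following takes $O(n^d\log^2n)$ arithmetic operations:
\begin{enumerate}
\item computing the values of $f\in V_n$ on the grid $\mu_M^d$ from its coefficients in the basis $(P_\lambda)$;
\item recovering these coefficients from the values;
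\item computing the coefficients of $fg$ in the basis $(P_\lambda)$ from those of $f,g\in V_n$.
\end{enumerate}
In particular, zonal functions on every simply connected compact symmetric space have a quasi-linear spherical transform.
\end{cor}

\begin{proof}
We prove (1) and (2) for all $f\in V_{2n}$. Theorem \ref{thm_root} converts between the basis $(P_\lambda)$ and the orbit sums, and hence between this basis and the coefficients of the Laurent polynomial $f$. The product $(z_1\cdots z_d)^{M/2}f$ is a polynomial of degree less than $M$ in each variable, so the fast Fourier transform converts between its coefficients and its values on $\mu_M^d$. For (3), note that $fg\in V_{2n}$ by \eqref{eq_tri}. We evaluate $f$ and $g$ on the grid, multiply the values, and apply (2) to $fg$.
\end{proof}

\end{document}
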